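# A short proof of the sharp FKN theorem for the symmetric group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filmus proved that a Boolean function on $S_n$ which is $\epsilon$-close to linear is, up to complementation, $O(\epsilon)$-close to a union of mostly disjoint cosets. We give a short, self-contained proof. The main new observation is that an integer-valued linear function of variance $V\le 2/7$ has an integer representation with at most $\frac72nV$ nonzero coefficients. For a nearly Boolean function this is at most $0.9n$, so the structure can be read off with a union bound. We also recover Filmus's $L_0$ and $L_\infty$ theorems.

## 1. Introduction

Throughout, $n\ge2$ (the case $n=1$ is trivial), $S_n$ carries the uniform measure, and implied constants are absolute.

A permutation $\sigma$ *hits* the cell $p=(i,j)\in[n]^2$ if $\sigma(i)=j$. The permutations hitting $p$ form a coset, whose indicator we denote by $x_p=x_{ij}$. A function is *linear* if it is a linear combination of the $x_p$. A *line* is a row or column of $[n]^2$. The $x_p$ along a line sum to $1$, so constants are linear.

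For a set $C$ of cells, put
$$h_C=\sum_{p\in C}x_p,\qquad u_C=\min(h_C,1).$$
Thus $u_C$ is the indicator of a union of cosets. If $C$ is contained in a line, then $h_C$ is called a *dictator*. If $D$ is a dictator, so is $1-D$.

Let $P(C)$ be the number of unordered pairs of cells of $C$ that share no line. These are exactly the pairs whose cosets intersect, so
$$\Delta(C):=\mathbb E[h_C(h_C-1)]=\frac{2P(C)}{n(n-1)}.$$
Filmus calls $C$ *$\epsilon$-disjoint* if $|C|=O(n)$ and $P(C)=O(\epsilon n^2)$. The second condition is equivalent to $\Delta(C)=O(\epsilon)$.

Write $\rho(t)=\operatorname{dist}(t,\{0,1\})$ and $\langle t\rangle=\operatorname{dist}(t,\mathbb Z)$.

**Theorem 1** (Filmus [5, Theorems 1.1 and 1.2]).

**(a)** If $f$ is linear, $\mathbb E\rho(f)^2\le\epsilon$ and $\mathbb Ef\le\frac12$, then there is a set $C$ with $|C|\le n$, $\Delta(C)=O(\epsilon)$ and $\mathbb E(f-h_C)^2=O(\epsilon)$.

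**(b)** If $F\colon S_n\to\{0,1\}$ satisfies $\mathbb EF\le\frac12$ and $\mathbb E(F-f)^2\le\epsilon$ for some linear $f$, then there is a set $C$ with $|C|\le n$, $\Delta(C)=O(\epsilon)$ and $\Pr[F\ne u_C]=O(\epsilon)$.

**(c)** Conversely, every set $C$ satisfies $\mathbb E\rho(h_C)^2=\mathbb E(u_C-h_C)^2\le\Delta(C)$.

### Previous work

Theorem 1 is the analogue for $S_n$ of the Friedgut–Kalai–Naor (FKN) theorem on the cube [6]. Ellis, Friedgut and Pilpel [3] proved the case $\epsilon=0$: a Boolean linear function is a dictator. Ellis, Filmus and Friedgut proved non-sharp stability results for sparse functions [1] and for balanced functions [2].

To my knowledge, the only previous proof of the sharp theorem is the one in [5]. It has the following steps.

1. The FKN theorem, applied to random subcubes, gives an integer approximation with $O(n)$ nonzero coefficients.
2. After a change of representation, a random permutation is shown to avoid all these cells with constant probability. This uses a two-stage sampling process and truncated inclusion–exclusion.
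3. A coupling gives conditional versions of the avoidance bound, from which the structure is read off.
4. The argument needs $n$ large, so small $n$ is handled by citing [3].

### What is new

The contribution is a simpler proof. Its key step is Lemma 4, a short averaging argument that gives a representation with at most $0.9n$ nonzero coefficients. A single union bound then replaces the sampling process, the inclusion–exclusion and the coupling.

Since Lemma 4 supplies the sparsity, the first step only has to supply integrality. For that, an elementary cosine estimate replaces the FKN theorem. The proof treats all $n$ at once and relies on no external result. In particular, it reproves the case $\epsilon=0$.

Several ingredients are borrowed, and all are proved below. Random subcubes come from [4, 5]. The matrices that we call pivots, the use of permutations hitting exactly one or two cells of the support, and the idea of Lemma 6 come from [5]. Formula (1) is Hoeffding's [7]. Bounding a characteristic function by a product of cosines is a standard device; see Roos [8] for such bounds on permutation sums.

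Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 derives the remaining theorems of [5].

## 2. Two identities

For an $n\times n$ matrix $A=(a_{ij})$, let $L_A=\sum a_{ij}x_{ij}$ and $\|A\|^2=\sum a_{ij}^2$. Adding a constant to a line of $A$ adds that constant to $L_A$.

**Variance.** Obtain $B$ from $A$ by subtracting the row means and then the column means. Both operations are orthogonal projections, so $\|B\|\le\|A\|$. All line sums of $B$ vanish, so $\mathbb EL_B=0$ and $\sum_{k\ne i,\,l\ne j}b_{kl}=b_{ij}$. Hence
$$\operatorname{Var}L_A=\mathbb EL_B^2=\frac{\|B\|^2}{n}+\frac1{n(n-1)}\sum_{i,j}b_{ij}\sum_{k\ne i,\,l\ne j}b_{kl}=\frac{\|B\|^2}{n-1}\le\frac{\|A\|^2}{n-1}.\tag{1}$$

**Pivots.** The *pivot* of $A$ at $(k,l)$ is the matrix $A^{kl}$ with entries
$$A^{kl}_{ij}=a_{ij}-a_{il}-a_{kj}+a_{kl}.$$
It arises from $A$ by adding constants to lines, so $L_{A^{kl}}-L_A$ is constant. Its row $k$ and column $l$ vanish. Every other entry is a difference of two values of $L_A$: if $\sigma(i)=l$, $\sigma(k)=j$ and $\tau$ is the transposition $(i\;k)$, then
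$$A^{kl}_{ij}=L_A(\sigma\tau)-L_A(\sigma).\tag{2}$$

## 3. The proof

### Step 1: Rounding to an integer-valued function

**Lemma 2.** Let $\phi(z)=c+\sum_{t=1}^m d_tz_t$, where $z$ is uniform in $\{0,1\}^m$. Then $\sum_t\langle d_t\rangle^2\le100\,\mathbb E\rho(\phi)^2$.

*Proof.* Put $W=\sum_t\langle d_t\rangle^2$ and $\delta=\mathbb E\rho(\phi)^2$. Since $\operatorname{Var}\phi=\frac14\sum_t d_t^2$ and $|\phi-\frac12|\le\frac12+\rho(\phi)$,
$$\tfrac12\sqrt W\le\sqrt{\operatorname{Var}\phi}\le\|\phi-\tfrac12\|_2\le\tfrac12+\sqrt\delta.$$
If $W\ge4$, this gives $W\le16\delta$.

If $W\le4$, use the elementary bounds $\cos2\pi y\ge1-20\langle y\rangle^2$ and $|\cos\pi y|\le e^{-\langle y\rangle^2}$ to get
$$1-20\delta\le\bigl|\mathbb Ee^{2\pi\mathrm i\phi}\bigr|=\prod_t|\cos\pi d_t|\le e^{-W}\le\frac1{1+W}\le1-\frac W5.$$
Hence $W\le100\delta$. ∎

**Lemma 3.** If $f$ is linear and $\mathbb E\rho(f)^2\le\epsilon$, then some integer-valued linear function $g$ satisfies $\|f-g\|_2\le31\sqrt\epsilon$.

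*Proof.* Write $f=L_A$ and $m=\lfloor n/2\rfloor$. Choose a uniform $\sigma\in S_n$ and, independently, a uniform sequence $\tau_1,\dots,\tau_m$ of disjoint transpositions. For $z\in\{0,1\}^m$,
$$\phi(z):=f(\sigma\tau_1^{z_1}\cdots\tau_m^{z_m})=f(\sigma)+\sum_td_tz_t,\qquad d_t=f(\sigma\tau_t)-f(\sigma).$$
By (2), each $d_t$ is distributed as $A^{kl}_{ij}$, where $(i,j,k,l)$ is uniform subject to $i\ne k$ and $j\ne l$. So for every function $\psi\ge0$ with $\psi(0)=0$,
$$\mathbb E_{k,l}\sum_{i,j}\psi(A^{kl}_{ij})=\frac{(n-1)^2}{m}\,\mathbb E\sum_t\psi(d_t)\le2(n-1)\,\mathbb E\sum_t\psi(d_t).\tag{3}$$

For each fixed $z$, the permutation $\sigma\tau_1^{z_1}\cdots\tau_m^{z_m}$ is uniform. Lemma 2 therefore gives $\mathbb E\sum_t\langle d_t\rangle^2\le100\epsilon$. By (3), there are a pivot $A^{kl}$ and an integer matrix $M$ with
$$\|A^{kl}-M\|^2\le200(n-1)\epsilon.$$
By (1), $\operatorname{Var}(f-L_M)\le200\epsilon$. Thus $\|f-L_M-c\|_2\le15\sqrt\epsilon$, where $c=\mathbb E(f-L_M)$.

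Since $L_M$ is integer-valued, $\langle c\rangle\le|f-L_M-c|+\rho(f)$ at every point. Taking norms gives $\langle c\rangle\le16\sqrt\epsilon$. Let $g=r+L_M$, where $r$ is an integer nearest to $c$. ∎

### Step 2: Fewer than $n$ coefficients suffice

**Lemma 4.** Let $g$ be an integer-valued linear function with variance $V\le2/7$. Then $g=r+L_M$ for an integer $r$ and an integer matrix $M$ with $\|M\|^2\le\frac72nV$.

*Proof.* Write $g=\mathbb Eg+L_B$, where all line sums of $B$ vanish. By (1), $\|B\|^2=(n-1)V$. By (2), every pivot $M=B^{kl}$ is an integer matrix, and so the constant $g-L_M$ is an integer. It remains to choose the pivot.

Choose $(k,l)$ uniformly, and put
$$S=\sum_{i,j}M_{ij}^2,\qquad T=\sum_{i,j}M_{ij}=n^2b_{kl}.$$
For independent uniform $i,j,k,l$, the four random variables $b_{ij},b_{il},b_{kj},b_{kl}$ are pairwise orthogonal, because the line sums of $B$ vanish. Each has second moment $\|B\|^2/n^2$. Hence $\mathbb ES=4\|B\|^2$ and $\mathbb ET^2=n^2\|B\|^2$. So some pivot satisfies
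$$S-\frac{T^2}{2n^2}\le\frac72(n-1)V.\tag{4}$$

By Cauchy–Schwarz, $T^2\le n^2S$, so (4) gives $S\le7(n-1)V\le2n$. Since $M$ is an integer matrix, $|T|\le S$, and therefore $T^2\le2nS$. Substituting this into (4) gives $S(1-\frac1n)\le\frac72(n-1)V$, that is, $S\le\frac72nV$. ∎

Averaging $S$ alone would give the constant $4$ in place of $\frac72$. For $V\approx\frac14$ that allows about $n$ nonzero coefficients, which is exactly where the next step would fail.

### Step 3: A union bound

**Lemma 5.** Let $g$ be an integer-valued linear function, and put $\beta=\Pr[g\notin\{0,1\}]$ and $\eta=\mathbb E\rho(g)^2$. Suppose that $\operatorname{Var}g\le9/35$ and $\beta<1/10$. Then there are $G\in\{g,1-g\}$ and a set $C$ such that
$$|C|\le n,\qquad\Delta(C)\le20\beta,\qquad\Pr[G\ne h_C]\le10\beta,\qquad\mathbb E(G-h_C)^2\le120\eta.$$

*Proof.* By Lemma 4, $g=r+L_M$ with $r$ and $M$ integral and $\|M\|^2\le0.9n$. In particular, the support $R$ of $M$ has at most $0.9n$ cells.

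Let $Q\subseteq R$ consist of $q$ cells, no two in a line. Given that $\sigma$ hits all of $Q$, any other cell is hit with probability at most $1/(n-q)$. Hence
$$\Pr[\sigma\text{ hits no cell of }R\setminus Q\mid\sigma\text{ hits all of }Q]\ge1-\frac{|R|-q}{n-q}\ge\frac1{10}.\tag{5}$$
Let $E_Q$ be the event that the cells of $R$ hit by $\sigma$ are exactly those in $Q$. These events are pairwise disjoint, and $g=r+\sum_{p\in Q}M_p$ on $E_Q$. We apply (5) with $q=0,1,2$.

*No cells.* We have $\Pr[g=r]\ge\frac1{10}>\beta$, so $r\in\{0,1\}$. If $r=0$, let $G=g$. Otherwise let $G=1-g$ and replace $M$ by $-M$. In both cases $G=L_M$ and $\rho(G)=\rho(g)$. Define
$$C=\{p:M_p=1\}\subseteq R.$$
Then $G-h_C=L_N$, where $N$ agrees with $M$ on $R\setminus C$ and vanishes elsewhere.

*One cell.* For $p\in R\setminus C$, the event $E_{\{p\}}$ has probability at least $1/(10n)$. On it, $G=M_p\notin\{0,1\}$ and $\rho(G)\ge|M_p|/2$. Summing over $p$ gives
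$$|R\setminus C|\le10\beta n,\qquad\|N\|^2\le40\eta n.$$
The first bound gives $\Pr[G\ne h_C]\le10\beta$. Since $N$ is integral, $|\mathbb EL_N|\le\|N\|^2/n\le1$. So (1) and the second bound give
$$\mathbb E(G-h_C)^2=\operatorname{Var}L_N+(\mathbb EL_N)^2\le\frac{\|N\|^2}{n-1}+\frac{\|N\|^2}{n}\le120\eta.$$

*Two cells.* If $p,p'\in C$ share no line, then $E_{\{p,p'\}}$ has probability at least $1/(10n(n-1))$, and $G=2$ on it. Hence $P(C)\le10\beta n(n-1)$, that is, $\Delta(C)\le20\beta$. ∎

### Step 4: Removing the complement

Steps 1–3 approximate either $f$ or $1-f$. The last lemma lets us approximate $f$ itself when $\mathbb Ef\le\frac12$.

**Lemma 6.** If $1\le|C|\le n$, then some dictator $D$ satisfies $\mathbb E(h_C-D)^2\le7\Delta(C)/\mathbb Eh_C$.

*Proof.* Let $s=|C|$, so that $\mathbb Eh_C=s/n\le1$. Choose a line containing the largest number $\ell$ of cells of $C$. Let $C'$ consist of the cells of $C$ outside this line, and let $D=h_{C\setminus C'}$. We may assume that $C'\ne\emptyset$, so $s\ge2$.

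A cell $p\in C'$ shares a line with at most one cell of the chosen line, and with at most $2(\ell-1)$ other cells of $C$. So the number of cells of $C$ sharing no line with $p$ is at least
$$\max\{\ell-1,\;s-1-2(\ell-1)\}\ge\frac{s-1}3\ge\frac s6.$$
Thus $|C'|\,s/6\le2P(C)$, and
$$\mathbb E(h_C-D)^2=\mathbb Eh_{C'}^2=\frac{|C'|}n+\Delta(C')\le\frac{6\Delta(C)}{s/n}+\Delta(C)\le\frac{7\Delta(C)}{\mathbb Eh_C}.\qquad∎$$

### Proof of Theorem 1

**(a)** We may assume that $\epsilon$ is smaller than a suitable absolute constant. Otherwise $C=\emptyset$ works, because $\|f\|_2\le1+\sqrt\epsilon$.

Take $g$ from Lemma 3. Since $\rho$ is $1$-Lipschitz, $\eta:=\mathbb E\rho(g)^2\le32^2\epsilon$. Since $g$ is integer-valued, $\Pr[g\notin\{0,1\}]\le\eta$ and
$$\operatorname{Var}g\le\mathbb E(g-\tfrac12)^2=\mathbb E(\tfrac12+\rho(g))^2\le\tfrac14+2\eta.$$
As $\frac14<\frac9{35}$, Lemma 5 applies. It gives a set $C$ with $|C|\le n$ and $\Delta(C)=O(\epsilon)$ such that
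$$\mathbb E(f-h_C)^2=O(\epsilon)\qquad\text{or}\qquad\mathbb E(1-f-h_C)^2=O(\epsilon).\tag{6}$$

In the first case we are done. In the second, $\mathbb Eh_C\ge1-\mathbb Ef-O(\sqrt\epsilon)\ge\frac14$. By Lemma 6, some dictator $D$ satisfies $\mathbb E(f-(1-D))^2=O(\epsilon)$. Finally, $1-D=h_{C^*}$ for a subset $C^*$ of a line, which has $|C^*|\le n$ and $\Delta(C^*)=0$.

**(b)** We may take $f$ to be the orthogonal projection of $F$ onto the linear functions. Then $\mathbb Ef=\mathbb EF$ and $\rho(f)\le|F-f|$, so (a) applies and gives $\mathbb E(F-h_C)^2=O(\epsilon)$. Wherever $F\ne u_C$, we have $|F-h_C|\ge1$. Hence $\Pr[F\ne u_C]=O(\epsilon)$.

**(c)** Pointwise, $\rho(h_C)^2=(h_C-u_C)^2\le h_C(h_C-1)$. ∎

Taking $\epsilon=0$ in (6) and applying Lemma 6 shows that every Boolean linear function is a dictator. This is the result of [3] quoted in the introduction.

## 4. The companion theorems

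This section is not needed for Theorem 1. It shows that the same lemmas give the other results of [5]. Below, $K$ is a sufficiently large absolute constant and $\delta>0$.

**Theorem 7** ([5, Theorems 1.5 and 1.6]). Let $\delta\ge K\sqrt\epsilon$. Suppose that $f$ is linear, $\mathbb E\rho(f)^2\le\epsilon$ and $\delta\le\mathbb Ef\le1-\delta$. Then $\mathbb E(f-D)^2=O(\epsilon/\delta)$ for some dictator $D$. The same conclusion holds for a Boolean function that has mean in $[\delta,1-\delta]$ and is within squared $L_2$ distance $\epsilon$ of a linear function.

(Theorem 1.6 of [5] is printed with $\Pr[f\ne D]$ in its conclusion. This is a misprint, as a dictator plus a small constant shows. The statement proved there is the one above.)

*Proof.* Since $\delta\le\frac12$, the hypothesis forces $\epsilon$ to be small. So (6) holds, as its proof made no assumption on $\mathbb Ef$. In either case of (6), $\mathbb Eh_C\ge\delta-O(\sqrt\epsilon)\ge\delta/2$. Apply Lemma 6, complementing the dictator in the second case. For a Boolean function, pass to its projection as in Theorem 1(b). ∎

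**Theorem 8** ([5, Theorem 1.4], with an explicit constant). If $f$ is linear and $\rho(f)\le\epsilon<1/10$ everywhere, then the rounding $F$ of $f$ to $\{0,1\}$ is a dictator.

*Proof.* Write $f=c+L_A$, where $A$ is a pivot. By (2), every entry of $A$ is within $2\epsilon$ of an integer. Round $A$ to an integer matrix $M$.

For every $\sigma$ and every transposition $\tau$, the integer $L_M(\sigma\tau)-L_M(\sigma)$ is within $8\epsilon$ of $f(\sigma\tau)-f(\sigma)$. It is therefore within $10\epsilon<1$ of the integer $F(\sigma\tau)-F(\sigma)$, and so equals it. Since transpositions generate $S_n$, the function $F-L_M$ is constant. Thus $F$ is Boolean and linear, and hence a dictator. ∎

**Theorem 9** ([5, Theorems 1.3 and 1.7]). Let $f$ be linear with $\Pr[f\notin\{0,1\}]\le\epsilon$.

**(a)** If $\Pr[f=1]\le\frac12$, then there is a set $C$ with $|C|\le n$, $\Delta(C)=O(\epsilon)$ and $\Pr[f\ne h_C]=O(\epsilon)$. Conversely, $\Pr[h_C\notin\{0,1\}]\le\Delta(C)$ for every $C$.

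**(b)** If $\delta\le\Pr[f=1]\le1-\delta$ and $\delta\ge K\sqrt\epsilon$, then $\Pr[f\ne D]=O(\epsilon/\delta)$ for some dictator $D$.

*Proof.* The converse follows from Theorem 1(c). For the rest we may assume that $\epsilon$ is small. We replace Lemma 3 by a second-moment argument and then apply Lemmas 5 and 6.

*Rounding.* Write $f=L_A$, and take $\phi$ and $d_1,\dots,d_m$ as in the proof of Lemma 3. Let $X$ count the $t$ with $d_t\notin\{0,\pm1\}$, and let $Y$ count the $t$ with $d_t\ne0$.

If $X\ge1$, then $\phi\notin\{0,1\}$ on at least half of the cube. If $Y\ge2$, this holds on at least a quarter of the cube, since $d_sz_s+d_tz_t$ takes at least three values when $d_s,d_t\ne0$. Hence
$$\Pr[X\ge1]\le2\epsilon,\qquad\Pr[Y\ge2]\le4\epsilon.$$

Let $s\ne t$, which requires $n\ge4$. The quadruples of indices defining $d_s$ and $d_t$ are distributed as two independent quadruples conditioned on using disjoint rows and disjoint columns. This condition has probability $\bigl(\frac{(n-2)(n-3)}{n(n-1)}\bigr)^2\ge\frac1{36}$. Therefore $\mathbb EZ^2\le\mathbb EZ+36(\mathbb EZ)^2$ for $Z\in\{X,Y\}$. By Cauchy–Schwarz,
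$$\mathbb EX\le\sqrt{2\epsilon\,\mathbb EX^2},\qquad\mathbb EY\le1+\sqrt{4\epsilon\,\mathbb EY^2}.$$
For small $\epsilon$, these inequalities give $\mathbb EX=O(\epsilon)$ and $\mathbb EY=O(1)$.

By (3) and Markov's inequality, some pivot $A^{kl}$ has $O(\epsilon n)$ entries outside $\{0,\pm1\}$ and $O(n)$ nonzero entries. Write $f=c+L_{A^{kl}}$, and replace the entries outside $\{0,\pm1\}$ by $0$. The result is a function $g=c+L_M$ with $\Pr[f\ne g]=O(\epsilon)$. Thus $\beta:=\Pr[g\notin\{0,1\}]=O(\epsilon)$. Since $\beta<1$, the constant $c$ is an integer, and $g$ is integer-valued.

*Variance.* Let $R$ be the support of $M$, so that $|g-c|\le h_R$. Any $q\le4$ distinct cells are all hit with probability $O(n^{-q})$, and $|R|=O(n)$. Hence $\mathbb Eh_R^4=O(1)$. Also $(1-\beta)\rho(c)\le\mathbb Eh_R$, so $c=O(1)$. It follows that $\mathbb E(g-\frac12)^4=O(1)$, and by Cauchy–Schwarz,
$$\operatorname{Var}g\le\mathbb E(g-\tfrac12)^2\le\tfrac14+O(\sqrt\beta)\le\tfrac9{35}.$$

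*Conclusion.* Lemma 5 gives a set $C$ with $|C|\le n$ and $\Delta(C)=O(\epsilon)$ such that $h_C$ agrees with $f$ or with $1-f$ outside an event of probability $O(\epsilon)$.

For (a), the first case is the claim. In the second, $\mathbb Eh_C\ge\Pr[f\ne1]-O(\epsilon)\ge\frac14$. For (b), $\mathbb Eh_C\ge\delta-O(\epsilon)\ge\delta/2$ in both cases. Now apply Lemma 6, use $\Pr[h_C\ne D]\le\mathbb E(h_C-D)^2$, and replace $D$ by $1-D$ when $h_C$ approximates $1-f$. ∎
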